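\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\Db}{D^b_{\mathrm{coh}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\rdim}{\operatorname{rdim}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Rouquier dimension of some blow-ups via line bundles}
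\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pirozhkov proved that the blow-up of $\mathbb{P}^n$ in at most three disjoint linear subspaces, each a point or of codimension two, has Rouquier dimension $n$, as predicted by Orlov. We give a short proof over any field. It consists of writing down a full exceptional collection of line bundles which is already arranged in $n+1$ blocks of Rouquier dimension zero, so that no mutations or dual collections are needed. The argument also recovers Pirozhkov's results on towers of blow-ups, and a variant of it handles three disjoint lines in $\mathbb{P}^4$.
\end{abstract}

\maketitle

\section{Introduction}

The Rouquier dimension $\rdim X$ of a variety $X$ is the least number of cones that suffices to build every object of $\Db(X)$ from a single well-chosen one. For smooth $X$ it lies between $\dim X$ and $2\dim X$ \cite{Rou08}, and the lower bound is expected to be the true value \cite{Orl09}:

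\begin{conjecture}[Orlov]
Every smooth quasi-projective variety $X$ has $\rdim X=\dim X$.
\end{conjecture}

Among the varieties for which this has been proved are:
\begin{itemize}
\item projective spaces and quadrics \cite{Rou08}, and curves \cite{Orl09};
\item del Pezzo surfaces \cite{BF12};
\item toric varieties \cite{FH23,HHL24};
\item all rational surfaces, and projective bundles over curves, over $\mathbb{C}$ \cite{KP26}.
\end{itemize}

The purpose of this note is to simplify the proof of the following theorem of Pirozhkov \cite[Th.~4.1]{Pir19}. Some of the varieties in it are toric, but others, such as the blow-ups of three collinear points or of three skew lines in $\P^3$, are not.

\begin{maintheorem}
Let $Y$ be the blow-up of $\P^n$ along $r\le 3$ pairwise disjoint linear subspaces, each of dimension zero or of codimension two. Then $\rdim Y=n$.
\end{maintheorem}

The proof can be summarized in one formula. Write $H$ for the hyperplane class, $E_1,\dots,E_r$ for the exceptional divisors, and $D$ for the sum of those $E_b$ that lie over points. Put $L=\O(H-D)$ and $\mT=\langle \O(-E_1),\dots,\O(-E_r),\O\rangle$. Then
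\begin{equation}\label{eq:main}
\Db(Y)=\langle\, \O(-2H),\ \O(-H),\ \mT,\ \mT\otimes L,\ \dots,\ \mT\otimes L^{n-2}\,\rangle .
\end{equation}
Semiorthogonality is checked by pushing line bundles forward to $\P^n$. An object of $\mT$ is described by $r\le3$ linear maps with a common target, so up to shift $\mT$ has only finitely many indecomposable objects. There are $n+1$ components, and hence $n$ cones suffice.

The idea of looking for $n+1$ components governed by the quiver $D_4$ is Pirozhkov's. What we change is their construction, which takes up most of \cite{Pir19}. There the dual of Orlov's collection on an exceptional divisor is first identified with the truncations of the derived pullback of a skyscraper sheaf, by an excess intersection formula and Grothendieck duality. Centers of codimension two get a separate argument with dual collections, and the components are then extracted one at a time by mutations. None of these steps is needed for \eqref{eq:main}. We also replace the theorems of Bondal and Gabriel by a paragraph of classical linear algebra. The results that we quote are Beilinson's collection, Orlov's blow-up formula and Rouquier's lower bound, all of which are used in \cite{Pir19} as well.

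For a single point, our collection is a twist of the \emph{augmentation} introduced by Hille and Perling for surfaces \cite{HP11} and by Liu, Yang and Yu in higher dimensions \cite[Sec.~3.2]{LYY18}, and our verification is close to the one in \cite{LYY18}. The observation made here is that one can augment at all centers simultaneously, including those of codimension two, and that the required quivers then appear as consecutive blocks.

The same construction yields the other two results of \cite{Pir19}, on three rounds of blow-ups of $\P^2$ and two rounds of blow-ups of $\P^3$; see Propositions~\ref{prop:surfaces} and~\ref{prop:threefolds}.

Section~\ref{sec:prelim} contains the definitions and the linear algebra. The decomposition is established in Section~\ref{sec:blowup} and applied in Section~\ref{sec:proj}. Appendix~\ref{sec:appendix}, on which nothing else depends, adapts it to linear centers of other dimensions, including the case of three lines in $\P^4$ raised at the end of \cite[Sec.~4]{Pir19}.

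\section{Preliminaries}\label{sec:prelim}

We work over an arbitrary field $k$. Varieties are smooth and projective, points are $k$-rational, and functors are derived.

By a \emph{semiorthogonal decomposition} $\mT=\langle\mA_0,\dots,\mA_m\rangle$ we mean a sequence of strictly full triangulated subcategories that generate $\mT$ under shifts and cones and satisfy $\RHom(\mA_j,\mA_i)=0$ for $j>i$. Every $F\in\mT$ then fits into a triangle $F'\to F\to F''$ with $F'\in\mA_m$ and $F''\in\langle\mA_0,\dots,\mA_{m-1}\rangle$.

For $G\in\mT$, let $\langle G\rangle_0$ consist of the direct summands of finite sums of shifts of $G$. Let $\langle G\rangle_m$ consist of the direct summands of objects $F$ that fit into a triangle $F'\to F\to F''$ with $F'\in\langle G\rangle_0$ and $F''\in\langle G\rangle_{m-1}$.

\begin{definition}[\cite{Rou08}]
The \emph{Rouquier dimension} $\rdim\mT$ is the infimum of those $m$ for which $\mT=\langle G\rangle_m$ for some $G$. For a variety $X$ we put $\rdim X=\rdim\Db(X)$.
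\end{definition}

Say that a triangulated category has \emph{finite type} if all its objects are finite direct sums of shifts of objects from one finite list. The category generated by an exceptional object is an example.

\begin{lemma}[\cite{Rou08}]\label{lem:gluing}
If $\dim X=n$ and $\Db(X)$ has a semiorthogonal decomposition into $n+1$ components of finite type, then $\rdim X=n$.
\end{lemma}

\begin{proof}
Let $\mA_0,\dots,\mA_n$ be the components, and let $G$ be the sum of all objects in their lists. Induction on $m$ gives $\langle\mA_0,\dots,\mA_m\rangle\subset\langle G\rangle_m$, so $\rdim X\le n$. The inequality $\rdim X\ge\dim X$ holds for every variety \cite[Sec.~7]{Rou08}.
\end{proof}

The next lemma amounts to the classical three subspace problem, that is, to the $D_4$ case of Gabriel's theorem \cite{Gab72}.

\begin{lemma}\label{lem:star}
Let $r\le3$, and let $M_0,\dots,M_r\in\Db(X)$ be objects such that $\RHom(M_b,M_{b'})$ is $k[0]$ for $b'\in\{0,b\}$ and is zero otherwise. Then the category they generate has finite type.
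\end{lemma}

\begin{proof}
The collection $M_1,\dots,M_r,M_0$ is exceptional, and its first $r$ members are mutually orthogonal. So every object of the category is the cone of a morphism
\[
\bigoplus_{b=1}^r V_b\otimes M_b\longrightarrow W\otimes M_0,
\]
where $V_b$ and $W$ are finite-dimensional graded vector spaces. Such a morphism is a tuple of degree-preserving linear maps $V_b\to W$. Since cones commute with direct sums, it suffices to show that there are finitely many indecomposable triples of maps $V_1,V_2,V_3\to W$ of ungraded spaces, up to isomorphism.

The kernels split off as sums of triples of total dimension one, so assume that the $V_b$ are subspaces of $W$. Suppose that for some $I\subset\{1,2,3\}$ there is a vector $w\in W$ that lies in $\bigcap_{b\in I}V_b$ but not in $\sum_{b\notin I}V_b$. Choose a hyperplane $W'$ containing this sum but not $w$. The splitting $W=kw\oplus W'$ is compatible with every $V_b$, so an indecomposable triple of this kind has $W=kw$. There are eight of these.

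Otherwise $\bigcap_{b\in I}V_b\subset\sum_{b\notin I}V_b$ for all $I$. The cases $|I|\ge2$ show that any two of the subspaces meet in zero, and the cases $|I|\le1$ show that any two span $W$. Thus $W=V_1\oplus V_2$, and $V_3$ is the graph of an isomorphism $V_1\to V_2$. A basis of $V_1$ splits the triple into copies of a single one, formed by the two axes and the diagonal in $k^2$.
\end{proof}

\section{Blowing up points and codimension two subvarieties}\label{sec:blowup}

Let $X$ be a variety of dimension $n\ge2$, and let $\pi\colon Y\to X$ be its blow-up along pairwise disjoint smooth subvarieties $Z_1,\dots,Z_r$ of codimensions $c_b\ge2$. Let $p_b\colon E_b\to Z_b$ be the exceptional divisors. We put
\[
E_0=0,\qquad D=\sum_{\dim Z_b=0}E_b,\qquad K=\sum_{b=1}^r(c_b-1)E_b .
\]

\begin{proposition}\label{prop:blocks}
Suppose that $\Db(X)=\langle\mA,L_0,\dots,L_{n-2},\mB\rangle$, where the $L_i$ are exceptional line bundles. Suppose also that each $Z_b$ which is not a point has codimension two, and that $L_0,\dots,L_{n-2}$ restrict to a full exceptional collection on it. For $0\le i\le n-2$, let $\mT_i$ be generated by the line bundles
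\[
M_{i,b}=(\pi^*L_i)(-iD-E_b),\qquad 0\le b\le r .
\]
Then there is a semiorthogonal decomposition
\[
\Db(Y)=\langle\,\pi^*\mA,\ \mT_0,\dots,\mT_{n-2},\ (\pi^*\mB)(-K)\,\rangle ,
\]
whose outer components are equivalent to $\mA$ and $\mB$. If $r\le3$, every $\mT_i$ has finite type.
\end{proposition}

\begin{remark}
For Theorem~\ref{thm:main} one may take $X=\P^n$, $L_i=\O(i)$ and $\mB=0$ throughout. The general statement is used only for towers.
\end{remark}

From Orlov's blow-up formula (\cite[Sec.~4]{Orl93}, see also \cite{Kuz14}) we use two facts. First, $\pi_*\O_Y=\O_X$, so that $\pi^*$ is fully faithful. Second, $\Db(Y)$ is generated by $\pi^*\Db(X)$ together with the pushforwards to $Y$ of the objects
\begin{equation}\label{eq:orlov}
p_b^*F\otimes\O_{E_b}(-tE_b),\qquad F\in\Db(Z_b),\quad 0\le t\le c_b-2,\quad 1\le b\le r .
\end{equation}
The only computation that we need on $Y$ is the following standard one.

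\begin{lemma}\label{lem:push}
Let $\Delta=\sum_{b=1}^r a_bE_b\le K$. If $\Delta\ge0$, then $\pi_*\O(\Delta)\simeq\O_X$. If one coefficient $a_b$ equals $-1$ and the others are nonnegative, then $\pi_*\O(\Delta)$ is the ideal sheaf of $Z_b$.
\end{lemma}

\begin{proof}
Consider the sequence $0\to\O(\Delta-E_b)\to\O(\Delta)\to\O_{E_b}(a_bE_b)\to0$. Its last term restricts to $\O(-a_b)$ on the fibers $\P^{c_b-1}$ of $p_b$, so it has zero pushforward when $0<a_b<c_b$. We can therefore lower all positive coefficients to zero without changing $\pi_*\O(\Delta)$. This leaves $\Delta=0$ or $\Delta=-E_b$. It remains to note that $\pi_*$ takes the restriction map $\O_Y\to\O_{E_b}$ to the restriction map $\O_X\to\O_{Z_b}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
All the components are generated by objects of the form $(\pi^*F)(-\Delta)$, where $\Delta$ is $0$, $iD+E_b$ or $K$. Since $i\le n-2$, we always have $0\le\Delta\le K$.

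\emph{Morphisms.} By adjunction and the projection formula,
\begin{equation}\label{eq:hom}
\RHom_Y\bigl((\pi^*F)(-\Delta),(\pi^*F')(-\Delta')\bigr)\simeq\RHom_X\bigl(F,F'\otimes\pi_*\O(\Delta-\Delta')\bigr).
\end{equation}
When $\Delta\ge\Delta'$, this is $\RHom_X(F,F')$ by Lemma~\ref{lem:push}. That applies whenever $\Delta'=0$ or $\Delta=K$, and so gives all the required vanishings that involve $\mA$ or $\mB$.

Now consider $\RHom(M_{j,b},M_{i,b'})$ with $j\ge i$, for which $\Delta-\Delta'=(j-i)D+E_b-E_{b'}$. If this divisor is $\ge0$, we get $\RHom_X(L_j,L_i)$. It fails to be $\ge 0$ exactly when $b'\notin\{0,b\}$ and, in addition, $j=i$ or $Z_{b'}$ is not a point. In that case the pushforward in \eqref{eq:hom} is the ideal sheaf of $Z=Z_{b'}$, so we get a shift of the cone of the restriction map
\[
\RHom_X(L_j,L_i)\longrightarrow\RHom_Z(L_j|_Z,L_i|_Z).
\]
This map is the identity of $k$ if $j=i$, and both sides vanish by hypothesis if $j>i$. Its cone is therefore zero. Altogether, for $j\ge i$,
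\[
\RHom(M_{j,b},M_{i,b'})=
\begin{cases}
k[0]&\text{if $j=i$ and $b'\in\{0,b\}$},\\
0&\text{otherwise.}
\end{cases}
\]
Hence the $\mT_i$ are semiorthogonal, and for $r\le3$ they have finite type by Lemma~\ref{lem:star}.

\emph{Generation.} Let $\mC$ be the triangulated subcategory generated by all the components. For $b\ge1$ it contains the quotient $M_{i,0}/M_{i,b}=M_{i,0}|_{E_b}$. This sheaf is $\O_{E_b}(-iE_b)$ if $Z_b$ is a point, and $p_b^*(L_i|_{Z_b})$ otherwise. Letting $i$ run from $0$ to $n-2$, we see in both cases that $\mC$ contains all the objects \eqref{eq:orlov}.

For $0\le\Delta\le K$, the sheaf $\O_Y/\O(-\Delta)$ is filtered by sheaves $\O_{E_b}(-tE_b)$ with $0\le t\le c_b-2$. So the cone of $(\pi^*F)(-\Delta)\to\pi^*F$ is an iterated extension of objects \eqref{eq:orlov}, and lies in $\mC$. It follows that $\mC$ contains $\pi^*\mA$, every $\pi^*L_i$, and $\pi^*\mB$. By Orlov's formula, $\mC=\Db(Y)$.
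\end{proof}

\section{Blow-ups of projective spaces}\label{sec:proj}

\begin{theorem}\label{thm:main}
Let $Y$ be the blow-up of $\P^n$ along $r\le 3$ pairwise disjoint linear subspaces, each of dimension zero or of codimension two. Then $\rdim Y=n$.
\end{theorem}

\begin{proof}
By Beilinson's theorem \cite{Bei78}, any $m+1$ consecutive twists of $\O$ form a full exceptional collection on $\P^m$. If $n=1$, then $Y=\P^1$ and Lemma~\ref{lem:gluing} applies directly. If $n\ge2$, Beilinson's theorem for $\P^n$ and $\P^{n-2}$ shows that Proposition~\ref{prop:blocks} applies with $\mA=\langle\O(-2),\O(-1)\rangle$, $L_i=\O(i)$ and $\mB=0$. It gives the decomposition \eqref{eq:main}, which has $n+1$ components of finite type. We conclude by Lemma~\ref{lem:gluing}.
\end{proof}

Two line bundles were not used in this proof. As in \cite{Pir19}, in low dimensions they allow further blow-ups.

\begin{proposition}[{\cite[Prop.~4.2]{Pir19}}]\label{prop:surfaces}
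A surface obtained from $\P^2$ by three rounds of blowing up, with at most three distinct points in each round, has Rouquier dimension two. In particular, this holds for the blow-up of any nine or fewer distinct points.
\end{proposition}

\begin{proof}
Start from $\langle\O,\O(1),\O(2)\rangle$ and apply Proposition~\ref{prop:blocks} three times, taking for $L_0$ the pullbacks of $\O(2)$, $\O(1)$ and $\O$ in turn. At each step $\mA$ is generated by the line bundles still to be used, and $\mB$ by the blocks already constructed. There are always three components of finite type, so Lemma~\ref{lem:gluing} applies.
\end{proof}

\begin{proposition}[{\cite[Prop.~4.4]{Pir19}}]\label{prop:threefolds}
Suppose that a threefold is obtained from $\P^3$ by two rounds of blowing up, with at most three disjoint centers in each round, and that every center is a point or the strict transform of a line of $\P^3$. Then it has Rouquier dimension three.
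\end{proposition}

\begin{proof}
Start from $\langle\O,\dots,\O(3)\rangle$ and argue in the same way, taking for $(L_0,L_1)$ first $(\O(2),\O(3))$ and then the pullback of $(\O,\O(1))$. The strict transform of a line maps isomorphically onto that line, so these pairs restrict to full exceptional collections on the one-dimensional centers. We end with four components of finite type.
\end{proof}

\appendix
\section{Other linear centers}\label{sec:appendix}

For centers of other dimensions, the same kind of collection produces star-shaped quivers with longer arms. Here we use two further results. A strong exceptional collection whose endomorphism algebra is the path algebra of a quiver generates the bounded derived category of finite-dimensional modules over that algebra \cite[Th.~6.2]{Bon90}. For a Dynkin quiver this category has finite type, because the algebra is hereditary and has finitely many indecomposable modules \cite{Gab72}.

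\begin{proposition}
Let $Y$ be the blow-up of $\P^n$ along pairwise disjoint linear subspaces $Z_1,Z_2,Z_3$ of dimensions $d_b$ and codimensions $c_b\ge2$, and put $q_b=\min(d_b+2,c_b)$. If $\sum_b1/q_b>1$, or if the $Z_b$ are three lines in $\P^4$, then $\rdim Y=n$.
\end{proposition}

The centers in Theorem~\ref{thm:main} are exactly those with $q_b=2$.

\begin{proof}
We have $E_b\simeq\P^{d_b}\times\P^{c_b-1}$ and $\O(aH-tE_b)|_{E_b}\simeq\O(a-t,t)$. Consider a line bundle
\begin{equation}\label{eq:range}
\O\Bigl(-mH+\sum_b e_bE_b\Bigr),\qquad 0\le m\le n,\quad \min(0,m-d_b-1)\le e_b<c_b .
\end{equation}
Move each $e_b$ to zero one unit at a time. The successive quotients are sheaves $\O_{E_b}(-m-t,t)$ with $-c_b<t<0$ or $0\le t\le d_b-m$, and these are acyclic unless $m=t=0$. So \eqref{eq:range} is acyclic for $m>0$. For $m=0$ its cohomology is $\RGamma(\O_Y)=k[0]$ if no $e_b$ is negative, and $\RGamma(\O(-E_b))=0$ if $e_b$ is the only negative coefficient.

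Choose numbers $s_b\in\{-1,0,1\}$. Let $\varphi_b(x)$ be the point of the interval $[0,c_b-1]$ nearest to $x$. For $0\le i\le n$ put
\[
\alpha_b(i)=\varphi_b(i-s_b-d_b-1),\qquad \beta_b(i)=\varphi_b(i-s_b),\qquad \ell_b(i)=\beta_b(i)-\alpha_b(i).
\]
Let $N_i=\O(iH-\sum_b\alpha_b(i)E_b)$, and let $\mT_i$ be generated by the bundles $N_i(-tE_b)$ with $0\le t\le\ell_b(i)$ and $b=1,2,3$.

For $m\ge0$, the $\RHom$ from a generator of $\mT_{i+m}$ to a generator of $\mT_i$ is the cohomology of a bundle \eqref{eq:range}. Indeed, $e_b\le\beta_b(i+m)<c_b$, and
\[
e_b\ge\alpha_b(i+m)-\beta_b(i)\ge\min(0,m-d_b-1)
\]
because $\varphi_b$ is nondecreasing and $1$-Lipschitz. Thus the $\mT_i$ are semiorthogonal. Moreover, the morphisms of all degrees between generators of $\mT_i$ are spanned by the natural inclusions. They form the path algebra of a star with center $N_i$ and arms of lengths $\ell_b(i)$.

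Let $0\le t\le c_b-2$ and $s_b<u\le s_b+d_b+1$. Then $i=u+t$ lies in $[0,n]$ and $\alpha_b(i)\le t<\beta_b(i)$, so $\O_{E_b}(u,t)$ is the quotient of two consecutive generators of $\mT_i$. By Beilinson's theorem on $Z_b$, these sheaves generate all the objects \eqref{eq:orlov}. As in the proof of Proposition~\ref{prop:blocks}, we then obtain $\O(iH)$ from $N_i$, and hence $\Db(Y)=\langle\mT_0,\dots,\mT_n\rangle$.

By Lemma~\ref{lem:gluing}, it remains to see that the stars are Dynkin. Since $\ell_b(i)\le q_b-1$, this holds if $\sum_b1/q_b>1$. For three lines in $\P^4$ take $(s_1,s_2,s_3)=(-1,0,1)$. The arm lengths for $i=0,\dots,4$ are then
\[
(1,0,0),\quad(2,1,0),\quad(1,2,1),\quad(0,1,2),\quad(0,0,1),
\]
so the stars have types $A_2$, $A_4$, $D_5$, $A_4$ and $A_2$.
\end{proof}

\end{document}
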